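\documentclass[10pt, notitlepage]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{No arborescent or three-bridge knot is right-angled}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Champanerkar, Kofman, and Purcell conjectured that no hyperbolic knot complement in $S^3$ can be assembled from ideal right-angled polyhedra. We prove this for all arborescent knots and all knots of bridge number at most three, with no restriction on the number or shapes of the polyhedra. For an arbitrary knot, we show that the faces of such a decomposition would form two embedded totally geodesic surfaces, one of which crosses the meridian three, four, or five times. We deduce that the double branched cover of a right-angled knot is hyperbolic unless one of the two surfaces is meridional. The conjecture remains open in general.
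\end{abstract}

\section{Introduction}

Many familiar hyperbolic links in $S^3$, among them the Whitehead link, the Borromean rings, and the fully augmented links, have complements built from ideal polyhedra whose dihedral angles all equal $\pi/2$. Such a polyhedron is determined by its combinatorics \cite{Rivin}, so the geometry of these links is completely explicit. Every known example has at least two components.

\begin{defn}\normalfont
A \textit{right-angled decomposition} of a hyperbolic $3$-manifold expresses its complete structure as a finite collection of convex ideal right-angled polyhedra whose faces are glued in pairs by isometries. A hyperbolic knot is \textit{right-angled} if its complement has such a decomposition.
\end{defn}

\begin{conjecture}[Champanerkar--Kofman--Purcell, {\cite[Conjecture 5.12]{CKP}}]
No knot in $S^3$ is right-angled.
\end{conjecture}

Champanerkar, Kofman, and Purcell checked the conjecture through $11$ crossings, using volumes tabulated by Egorov and Vesnin \cite{EV}. Gan proved that the two checkerboard polyhedra of an alternating knot never form a right-angled decomposition \cite[Theorem 3.14]{Gan}. Le and Palmer verified the conjecture for an infinite family of twist knots by determining their totally geodesic surfaces \cite{LP}. In contrast, Kaplan-Kelly constructed a knot in a thickened surface whose generalized checkerboard polyhedra are right-angled \cite{KK}.

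The difficulty in $S^3$ is that a right-angled decomposition may have any number of polyhedra and need not be related to a diagram. We study arbitrary decompositions and prove the following.

\begin{theorem}\label{main}
No arborescent knot is right-angled, and no knot of bridge number at most three is right-angled.
\end{theorem}

The first class contains all two-bridge, pretzel, and Montesinos knots. The second contains all knots that are closed three-braids.

Our starting point is that every right-angled decomposition of a knot complement has checkerboard surfaces of its own. Its faces can be colored so as to form two embedded totally geodesic surfaces, a black surface $B$ and a white surface $W$ (Proposition \ref{color}). These may be disconnected or one-sided.

\begin{defn}\normalfont
The decomposition has \textit{type} $(p,q)$ if the minimal intersection numbers of a meridian with $\partial B$ and $\partial W$ are $p$ and $q$. We name the colors so that $p\geq q$.
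\end{defn}

The checkerboard surfaces studied in \cite{Gan,KK} cross each meridian once, which corresponds to type $(1,1)$. For knots in $S^3$ we obtain the following restrictions.

\begin{theorem}\label{types}
If a knot complement in $S^3$ has a right-angled decomposition of type $(p,q)$, then $3\leq p\leq 5$. If moreover $q=0$, then the lifts of $\partial B$ to a horosphere are not evenly spaced. In particular, $\partial B$ is then disconnected.
\end{theorem}

Write $\Sigma(K)$ for the double cover of $S^3$ branched over $K$.

\begin{theorem}\label{cover}
Let $K$ be a knot whose complement has a right-angled decomposition.
\begin{enumerate}
\item Either $\Sigma(K)$ is hyperbolic or the decomposition has type $(3,0)$.
\item If $K$ has an essential Conway sphere, then the type is $(3,0)$ and that sphere is homotopic in $S^3\setminus K$ to a totally geodesic surface.
\item $\Sigma(K)$ is not a graph manifold.
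\end{enumerate}
\end{theorem}

We do not settle the conjecture. Any counterexample must have one of the types allowed by Theorem \ref{types}, and we do not know how to exclude these for a general knot.

\subsection{Organization}
Section 2 constructs the two surfaces and treats the case in which $W$ is meridional. Section 3 shows that if both surfaces cross the meridian once or twice, then the tiling of $\HH^3$ has more symmetry than a knot group allows. Section 4 intersects $B$ with surfaces in Dehn fillings and proves Theorem \ref{types}. Section 5 proves Theorems \ref{cover} and \ref{main}.

\section{Checkerboard Surfaces of a Right-angled Decomposition}

In this section and the next, $M=S^3\setminus K=\HH^3/\Gamma$ has a fixed right-angled decomposition, which we lift to a tiling of $\HH^3$. The link of an ideal vertex is a Euclidean rectangle, so all vertices are $4$-valent. A polyhedron with $V$ vertices therefore has $2V$ edges and $V+2$ faces. It follows that every polyhedron has a triangular face. Four polyhedra meet around each edge.

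\begin{prop}\label{color}
The faces can be colored black and white so that every polyhedron is checkerboard colored. The black faces form an embedded totally geodesic surface $B$, the white faces form an embedded totally geodesic surface $W$, and these meet orthogonally along the edges.
\end{prop}

\begin{proof}
Each polyhedron has two checkerboard colorings, and a coloring extends uniquely across a face. Extending it around an edge returns the original coloring. Since $\HH^3$ is simply connected, the tiling has exactly two colorings, and $\Gamma$ permutes them.

A small horosphere at an ideal vertex is tiled by a rectangular grid in which one family of parallel lines is black and the other is white. A translation of this horosphere cannot exchange the two families. So meridians preserve each coloring, and meridians generate $\Gamma$. At each edge, the two faces of one color meet at angle $\pi$, which gives the remaining statements.
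\end{proof}

We call the lifts of $B$ and $W$ \textit{black planes} and \textit{white planes}. A \textit{region} is a component of the complement of the black planes. Distinct black planes are disjoint, so they share at most one point at infinity. A black plane and a white plane are orthogonal if they cross or share an ideal vertex.

When we place an ideal vertex at $\infty$ in the upper half-space model, we draw the black lines horizontally and the white lines vertically. A meridian at that vertex shifts the black lines by $p$ steps and the white lines by $q$ steps. Note that $p\geq1$. A region adjacent to the vertex meets the horosphere in one strip between consecutive black lines.

\subsection{Meridional White Surfaces}

If $q=0$, we may cap off $W$ with meridian disks to obtain a closed surface $\widehat W\subset S^3$ transverse to $K$.

\begin{lemma}\label{leaf}
If $q=0$, then $p\geq3$. If the type is $(3,0)$, then some component of $\widehat W$ bounds a ball $Y$ which meets $K$ in at least three arcs, such that $Y\setminus K$ is glued from a single polyhedron whose black faces are triangles.
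\end{lemma}

\begin{proof}
Every component of $\widehat W$ separates $S^3$, so some complementary piece $Y$ has connected boundary. Suppose that $Y$ contains $t$ arcs of $K$ and polyhedra $P_1,\dots,P_c$, where $P_i$ has $V_i$ vertices and $b_i$ black faces. The cusp annulus around each arc consists of $p$ rectangles, so $pt=\sum V_i$. The black faces of $P_i$ have $2V_i$ sides in total, so $b_i\leq 2V_i/3$.

The black faces are disks cutting the exterior of the arcs into $c$ balls, and $Y$ is recovered from this exterior by adding $t$ two-handles. Hence
\[
1\geq \frac{\chi(\partial Y)}2=\chi(Y)=\sum_{i=1}^c\Big(1-\frac{b_i}{2}+\frac{V_i}{p}\Big)\geq\sum_{i=1}^c\Big(1+V_i\Big(\frac1p-\frac13\Big)\Big).
\]
Thus $p\geq3$. If $p=3$, then $c=1$, all black faces are triangles, and $\partial Y$ is a sphere. The polyhedron has more than three vertices, so $t\geq2$.

Suppose that $t=2$. The edges of the decomposition form a trivalent graph on $\partial Y$ with vertex set $K\cap\partial Y$, whose faces are the white faces. This graph has no loop, because a loop at a trivalent vertex would bound a one-sided face. Now $\pi_1(Y/\partial Y)$ has a presentation with the two arcs as generators and the two black triangles as relators. Each generator occurs three times in total, and the absence of loops says that the relators are cyclically reduced. Up to order, the matrix of exponent sums is
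$\left(\begin{smallmatrix}\pm3&0\\0&\pm3\end{smallmatrix}\right)$ or
$\left(\begin{smallmatrix}\pm2&\pm1\\ \pm1&\pm2\end{smallmatrix}\right)$.
Neither has determinant $\pm1$, which contradicts $Y/\partial Y\cong S^3$.
\end{proof}

The next lemma uses the bending construction of Thurston and of Johnson and Millson \cite{JM}.

\begin{lemma}\label{bend}
Suppose that $q=0$. Then the black lines are not evenly spaced. If $p$ is odd, then $\Gamma$ is not generated by three meridians.
\end{lemma}

\begin{proof}
Let $\Gamma$ act on $\HH^4\supset\HH^3$, preserving both sides of $\HH^3$, and fix an angle $\theta$. For regions $R,R'$ adjacent along a black plane, let $\tau(R,R')$ be the rotation through $\theta$ about that plane which tilts $R'$ toward the upper side of $\HH^3$. Then $\tau(R',R)=\tau(R,R')^{-1}$.

Fix a region $R_0$. The adjacency graph of the regions is a tree. For $\gamma\in\Gamma$, take the path $R_0,\dots,R_k=\gamma R_0$ and put
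\[
\rho_\theta(\gamma)=\tau(R_0,R_1)\cdots\tau(R_{k-1},R_k)\,\gamma .
\]
This defines a homomorphism which is the inclusion on the stabilizer of $R_0$. Since $B$ has finite area, that stabilizer contains a lattice acting on each boundary plane of $R_0$.

Let $\mu$ be a meridian at a vertex of $R_0$. Since $q=0$, it translates perpendicular to the black lines, crossing strips of widths $w_1,\dots,w_p$. On the horosphere $\R^3$, the isometry $\rho_\theta(\mu)$ acts trivially in the direction of the black lines. In the perpendicular plane, it carries the initial frame of a polygonal path with sides $w_1,\dots,w_p$ and $p$ turns through $\theta$ to the final frame.

If the $w_i$ are equal, take $\theta=2\pi/p$. The path closes up into a regular polygon, so $\rho_\theta(\mu)=1$. Then $\rho_\theta$ is trivial, a contradiction.

If $p$ is odd, take $\theta=\pi$. The image of $\rho_\pi$ preserves $\HH^3$, and every meridian acts on $\HH^3$ as a reflection in a plane. Three reflections fix a common nonzero vector of $\R^{3,1}$. But a lattice acting on a plane fixes only the multiples of its normal vector, and $R_0$ has more than one boundary plane. So three meridians cannot generate $\Gamma$.
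\end{proof}

\section{Surfaces Crossing the Meridian Once or Twice}

In this section we rule out types $(1,1)$, $(2,1)$, and $(2,2)$. The idea of spreading triangles along a totally geodesic surface comes from Gan \cite{Gan}; see also \cite[Section 3]{KK}. Here we must carry it out without a diagram, and $B$ may have a second component which the triangles do not reach.

Represent the vertices of an ideal $n$-gon, in order, by vectors $v_i\in\R^2$ with $v_{i+n}=-v_i$, so that $[i,j]=\det(v_i,v_j)>0$ for $i<j<i+n$. The \textit{cross ratio} of the edge $v_jv_{j+1}$ is
\[
u_j=\frac{[j-1,j]\,[j+1,j+2]}{[j-1,j+1]\,[j,j+2]}.
\]
Suppose that horocycles at the two ends of an edge are at signed distance $\ell$ and meet the polygon in arcs of lengths $a$ and $a'$. Placing the edge from $0$ to $\infty$ shows that its cross ratio is
\begin{equation}\label{cross}
u=\exp(-\ell)/(aa').
\end{equation}
As in the theory of friezes \cite{Coxeter}, set $D_{-1}=D_0=1$ and $D_j=D_{j-1}-u_jD_{j-2}$. Ptolemy's relation gives, by induction,
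\[
D_j=[0,j+2]\,\frac{[1,2][2,3]\cdots[j,j+1]}{[0,2][1,3]\cdots[j,j+2]} .
\]
Therefore
\begin{equation}\label{cont}
D_j>0\ \text{ for } j<n-2,\qquad D_{n-2}=0 .
\end{equation}
In particular $u\leq1$, with equality exactly for triangles. In a quadrilateral, adjacent cross ratios sum to $1$. A polygon is determined by $n-3$ consecutive cross ratios. If all its cross ratios are equal, it is regular and their value is $1/(4\cos^2(\pi/n))$.

\begin{lemma}\label{rhombi}
Let $P$ be an ideal right-angled polyhedron with horoballs such that every vertex rectangle has black sides of length $1$ and white sides of length $w$. Suppose that the black faces fall into two classes, that every vertex meets one face of each class, and that the faces of the first class are triangles. Then the white faces are quadrilaterals and the faces of the second class are regular $\nu$-gons, where $\nu\in\{3,4,5\}$ is determined by $w$.
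\end{lemma}

\begin{proof}
The sides of a white face alternate between the two classes. Write $z(e)=\exp(-\ell(e))$ and $u=1/w^2$. By \eqref{cross}, an edge $e$ has cross ratio $z(e)$ in its black face and $uz(e)$ in its white face. Edges of the first class have $z=1$.

Call an edge of the second class \textit{short} if its white face is a quadrilateral and \textit{long} otherwise. Apply \eqref{cont} to the consecutive cross ratios $u,\,uz(e),\,u$ of the white face. We have $D_2=1-u-uz(e)$ and $D_3=(1-u)^2-uz(e)$. With $z_0=w^2-1$, this gives
\begin{equation}\label{gap}
z(e)=z_0\ \text{ if $e$ is short},\qquad z(e)<\frac{z_0^2}{1+z_0}<z_0\ \text{ if $e$ is long}.
\end{equation}

For the rest of the proof, a \textit{face} means a black face of the second class. Let $2k(e)$ be the number of sides of the white face containing $e$, and give a face $f$ the charge
\[
c(f)=1-\sum_{e\subset f}\Big(\frac23-\frac1{k(e)}\Big).
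\]
If $P$ has $V$ vertices, then it has $V$ edges of the second class and $V/3$ triangles of the first class. Euler's formula shows that the total charge is $2$. A face with $s$ short edges and $l$ long edges has charge at most $1-s/6-l/3$.

Some face has positive charge, and so satisfies $s+2l\leq5$. All cross ratios of a triangle agree, as do opposite cross ratios of a quadrilateral. Hence this face has $l=0$. It is a regular $\nu$-gon with $\nu=3$, $4$, or $5$, and correspondingly $z_0=1$, $1/2$, or $(3-\sqrt5)/2$.

Call a face \textit{regular} if all its edges are short, and \textit{irregular} otherwise. By \eqref{cont} and \eqref{gap}, a face with $\nu-2$ consecutive short edges is regular.

\medskip
\noindent\textit{An irregular face has at least three long edges.}
Otherwise it has $n\leq 2(\nu-3)+2$ sides, so $\nu\geq4$ and $z_0\leq1/2$. Then $n=3$ is impossible. So is $n=4$, since the cross ratios of a long edge and an adjacent edge sum to less than $1$. Thus $\nu=5$ and $z_0=(1-z_0)^2$. If $n=5$, take three consecutive edges including a long one, with cross ratios $z_1,z_2,z_3$. They give
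\[
D_3=(1-z_1)(1-z_3)-z_2>(1-z_0)^2-z_0=0 .
\]
If $n=6$, there are consecutive cross ratios $z_0,z_0,z,z_0$ with $z<0.11$ by \eqref{gap}. They give $D_4=(1-z_0)(1-2z_0-z)>0$. Both conclusions contradict \eqref{cont}.

\medskip
Call two faces \textit{neighbors} if they contain opposite sides of a white quadrilateral. Let each regular face pass charge $1/6$ to each irregular neighbor, counting neighbors by edges. Irregular faces began with charge at most $-s/6$, so they end with charge at most $0$. A regular face with $j$ irregular neighbors ends with $(6-\nu-j)/6$. Call a regular face \textit{interior} if $j=0$.

Let $g_1,\dots,g_\nu$ be the neighbors of a regular face $f$ in cyclic order. The faces $f,g_i,g_{i+1}$ meet the three vertices of one triangle of the first class. One white face adjacent to that triangle has an edge on both $g_i$ and $g_{i+1}$. If either of these is regular, that white face is a quadrilateral. In that case $g_i$ and $g_{i+1}$ are neighbors, and each has a second short edge next to the one facing $f$.

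We claim that some nonempty set of regular faces is closed under taking neighbors.

If $\nu=3$, every neighbor of a regular face is regular, and the claim holds.

If $\nu=4$, a regular face with one regular neighbor is interior. So the interior faces are closed under taking neighbors. There is at least one, since all other faces end with nonpositive charge.

Let $\nu=5$. If $g_{i-1}$ and $g_{i+1}$ are regular, then $g_i$ has three consecutive short edges and is regular. So no regular face has $j=1$. Suppose that $f$ and $g_1$ are both interior. Then $g_2$ has four regular neighbors: $g_3$, $f$, $g_1$, and the next one, which is a neighbor of $g_1$. Hence $g_2$ is interior, and so in turn is every $g_i$. Thus the interior faces having an interior neighbor form a set closed under taking neighbors. If this set is empty, let each interior face pass $1/30$ to each of its five neighbors. Those neighbors had charge at most $-1/6$, so every face now has nonpositive charge. This contradiction proves the claim.

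The faces in such a set, together with their adjacent white quadrilaterals and the triangles at their vertices, form a closed subsurface of $\partial P$. It is all of $\partial P$, and the lemma follows.
\end{proof}

\begin{prop}\label{small}
If $q\geq1$, then $p\geq3$.
\end{prop}

\begin{proof}
Suppose that $p,q\in\{1,2\}$. In this proof we allow the colors to be exchanged. Fix a $\Gamma$-invariant family of horoballs, and let $b$ and $w$ denote the lengths of the black and white sides of a vertex rectangle. Thus $w$ is the distance between two consecutive black lines.

If $p=2$, then $B$ meets every loop an even number of times. The polyhedra fall into two \textit{sides}, with each black face separating one side from the other. The strips of a horosphere alternate between the sides, and a meridian shifts them by two. So $w$ takes a single value $w_i$ on side $i$. If $p=1$, the black lines are evenly spaced; we then speak of just one side and put $w_1=w_2$. In the same way, $b$ takes values $b_1,b_2$. Each polyhedron has a single pair $(w_i,b_j)$ at all its vertices, and every pair occurs around every edge.

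Rescale the horoballs so that $\min(w_1,w_2,b_1,b_2)=1$; it does not matter if they overlap. By \eqref{cross}, every edge has $z(e)=\exp(-\ell(e))\leq1$. A polyhedron with pair $(w_i,b_j)$ has a triangular face, whose edges have $z=w_i^2$ or $z=b_j^2$. Hence $\min(w_i,b_j)=1$ for all $i$ and $j$, and some edge has $z=1$. After exchanging colors if necessary, $b_1=b_2=1$.

An edge now has $z=1$ exactly when the black faces containing it are triangles, and this holds for both of those faces or for neither. So some component $B_1$ of $B$ is tiled by triangles. There are two cases.
\begin{itemize}
\item If $B=B_1$, then all edges have $z=1$. The white faces on side $i$ have constant cross ratio $1/w_i^2$, so they are regular $n_i$-gons. Each polyhedron has vertex pattern $[3,n_i,3,n_i]$, and is the rectification of a tetrahedron, cube, or dodecahedron.
\item Otherwise $p=2$ and $B=B_1\sqcup B_2$, with the black lines alternating between the components. By Lemma \ref{rhombi}, each polyhedron has vertex pattern $[3,4,\nu,4]$, with $\nu$ depending only on its side. It is the expansion of a tetrahedron, cube, or dodecahedron.
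\end{itemize}

Label each face by its color and, if it is black, by its component of $B$. In both cases the labelled polyhedra on one side are all isometric. The label-preserving symmetry group of each is that of the corresponding regular solid, and it acts by isometries \cite{Rivin}. This group is transitive on the directed edges with a given black label, and its rotation subgroup contains $A_4$.

By this transitivity, a labelled polyhedron determines its neighbor across any face, once we know which side of $B$ it lies on. Proceeding one polyhedron at a time, we see that every label-preserving symmetry of a polyhedron preserves the whole tiling. Let $G\supset\Gamma$ be the discrete group of orientation-preserving isometries of the colored tiling. We have shown that $G$ contains $A_4$.

We finish with an argument of Reid \cite[Lemma 4]{Reid}, also used by Hoffman \cite{Hoffman}. Let $G_v$ be the stabilizer of an ideal vertex, and let $\mu$ be a meridian fixing that vertex. Since $M$ has one cusp, $G=\Gamma G_v$. The group $G_v$ preserves the direction of the black lines, so it consists of translations and half-turns. These conjugate $\mu$ to $\mu^{\pm1}$. Thus every $G$-conjugate of $\mu$ lies in $\Gamma$. Such conjugates generate $\Gamma$, so $\Gamma$ is normal in $G$.

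The group $G/\Gamma$ is a quotient of $G_v$, so it has an abelian subgroup of index at most two. Since $\Gamma$ is torsion-free, $A_4$ embeds in $G/\Gamma$. But $A_4$ has no abelian subgroup of index at most two.
\end{proof}

\section{Surfaces in Dehn Fillings}

In this section, $X$ is any orientable hyperbolic $3$-manifold with a right-angled decomposition colored as in Proposition \ref{color}. We truncate its cusps and fill each of them along a slope crossing $r\geq1$ black lines, obtaining a closed manifold $N$. Our use of minimal singular surfaces follows the proofs of the $6$-theorem by Agol \cite{Agol} and Lackenby \cite{Lackenby}, with a count of black lines in place of length.

Let $S$ be a closed, connected, oriented surface and let $f\colon S\to N$ be a map. We arrange that the preimage of the filling solid tori consists of $n$ disks, each mapped to a meridian disk whose boundary meets $\partial B$ minimally, and that $f$ is transverse to $B$.

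Suppose that $n\geq1$. The disks and the arcs of $f^{-1}(B)$ form an $r$-valent graph on $S$. We ignore closed curves of $f^{-1}(B)$. The complementary components of the graph are called \textit{cells}, and a cell which is a disk with $k$ corners is a \textit{$k$-gon}. An arc is \textit{inessential} if it has a lift to $\HH^3$ with both ends on one horosphere. We call $f$ \textit{reduced} if it has no inessential arc.

\begin{lemma}\label{reduce}
An inessential arc joins two different disks whose boundaries represent opposite classes on the cusp torus. If there is such an arc, a homotopy of $f$ lowers $n$ by two.
\end{lemma}

\begin{proof}
The lifted arc lies in a black plane, so its ends lie on a single black line. The oriented boundary of the punctured surface crosses the arc in opposite directions at its two ends, and therefore crosses this line in opposite directions. Each boundary curve crosses all black lines in the same direction. This proves the first statement.

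Now homotope the arc into the cusp torus. A neighborhood of the arc and its two disks becomes a disk in the solid torus whose boundary is null-homotopic on the cusp torus. It can be pushed out of the solid torus.
\end{proof}

Suppose that $f$ is reduced, and lift a corner of a cell so that it lies at $\infty$. The two arcs bounding the corner lie in consecutive black planes. Their other ends lie on horospheres centered at ideal vertices, one on the lower black line and one on the upper. We call these the \textit{feet} of the corner. The \textit{shift} of the corner is the horizontal coordinate of the upper foot minus that of the lower foot.

The shift is unchanged by a half-turn of the picture. The shifts around one disk add up to the horizontal component of the translation along the filling slope, directed upward.

\begin{lemma}\label{euler}
A reduced map has no $1$-gons or $2$-gons, every corner of a $3$-gon has shift zero, and
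\[
\chi(S)\leq n(1-r/6).
\]
If equality holds, then all cells are $3$-gons, the filling slopes met by $f$ are parallel to the white lines, and the punctured surface is homotopic to a totally geodesic surface in $X$. In particular, it is then $\pi_1$-injective in $X$.
\end{lemma}

\begin{proof}
A $k$-gon lifts to a cyclic sequence of $k$ black planes bounding one region. Consecutive planes are distinct and tangent at an ideal vertex, and consecutive ideal vertices are distinct. So $k\neq1$. Two black planes cannot share two points at infinity, so $k\neq2$. (Compare the exclusion of essential bigons in \cite[Theorem 3.1]{Adams}.)

If $k=3$, place one vertex at $\infty$. We see two horizontal lines and a circle tangent to both, with the feet at the points of tangency. The shift is zero, and the ideal triangle spanned by the three vertices is orthogonal to all three planes.

There are $nr$ corners, so at most $nr/3$ cells are disks. The other cells have nonpositive Euler characteristic. Hence $\chi(S)\leq n-nr/2+nr/3$, with equality only if every cell is a $3$-gon.

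In that case all shifts vanish, so the slopes are vertical. Straighten each cell to its ideal triangle. Adjacent triangles lie on opposite sides of a black plane and are orthogonal to it along a common geodesic, so they are coplanar. Around each puncture they fill a vertical half-plane invariant under the filling slope. We obtain a complete, immersed, totally geodesic surface.
\end{proof}

\begin{prop}\label{fill}
If $r\geq6$, then $\pi_2(N)=0$ and the core of each filling solid torus has infinite order in $\pi_1(N)$. If in addition $\pi_1(N)$ contains $\Z^2$, then $r=6$ and some reduced map of a torus gives equality in Lemma \ref{euler}.
\end{prop}

\begin{proof}
Take a homotopically nontrivial map of a sphere, or a $\pi_1$-injective map of a torus, with $n$ as small as possible. We have $n\geq1$, because $X$ is aspherical and its $\Z^2$ subgroups are peripheral. The map is reduced by Lemma \ref{reduce}. Lemma \ref{euler} now excludes the sphere and forces $r=6$, with equality, for the torus.

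If a core has finite order, then some curve $\delta$ on its cusp torus, not a multiple of the filling slope, bounds a singular disk in $N$. Choose $\delta$ and the disk to minimize $n$, with $\delta$ meeting $\partial B$ minimally. Again $n\geq1$. Treat $\delta$ as one extra vertex of a graph on a sphere.

The proof of Lemma \ref{reduce} shows that no inessential arc has both ends on $\delta$. An inessential arc from $\delta$ to a disk would let us absorb that disk into $\delta$. This lowers $n$ and changes $\delta$ only by the filling slope. So there are no inessential arcs, and hence no $1$-gons or $2$-gons. The count in Lemma \ref{euler} gives $2\leq 1+n(1-r/6)\leq1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
Lemma \ref{leaf} and Proposition \ref{small} give $p\geq3$. Applying Proposition \ref{fill} to the filling $N=S^3$, where $r=p$, gives $p\leq5$. The statement about spacing is Lemma \ref{bend}. If $\partial B$ were connected, the black lines would be translates of one another under the cusp group, and so would be evenly spaced.
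\end{proof}

\section{Arborescent Knots and Three-bridge Knots}

In this section we apply the preceding results first to the double branched cover and then to a level sphere in thin position.

\subsection{The Double Branched Cover}

\begin{proof}[Proof of Theorem \ref{cover}]
(1) The manifold $\Sigma(K)$ is a Dehn filling of the double cover of $M$ along the lift of twice the meridian. Here $r=2p\geq6$. By Proposition \ref{fill}, $\pi_2(\Sigma(K))=0$ and $\pi_1(\Sigma(K))$ is infinite. By geometrization \cite{AFW}, either $\Sigma(K)$ is hyperbolic or its fundamental group contains $\Z^2$. In the second case, Proposition \ref{fill} and Lemma \ref{euler} give $2p=6$ and $q=0$.

(2) Take $N=S^3$ and let $S$ be the Conway sphere. By Lemma \ref{reduce}, an inessential arc would join two different punctures. It would be essential in $S\setminus K$ yet homotopic into the cusp, which is impossible for an essential surface. So Lemma \ref{euler} applies and gives $2\leq4(1-p/6)$. Since $p\geq3$, equality holds, and the conclusions follow from that lemma.

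(3) Suppose that $\Sigma(K)$ is a graph manifold, possibly Seifert fibered. By (1), the type is $(3,0)$. Cut $\Sigma(K)$ along the preimage of $\widehat W$, and double any resulting piece along its boundary. The double is a Dehn filling, with $r=6$, of a hyperbolic manifold with a colored right-angled decomposition. It is irreducible by Proposition \ref{fill}, so the piece has incompressible boundary. It follows that the preimage of $\widehat W$ is incompressible in $\Sigma(K)$.

Let $Z$ be the preimage of the ball $Y$ from Lemma \ref{leaf}. Its boundary is a double cover of the sphere branched over at least six points, so it has genus at least two.

We claim that the double $DZ$ contains no incompressible torus. Otherwise Proposition \ref{fill} gives a torus made of ideal triangles, each spanned by the tangency points of three black planes bounding a region. Normalize one triangle to have vertices $\infty,a,a'$. Here $a$ and $a'$ lie on horizontal black lines $L$ and $L'$, and the third black circle $C$ has diameter $aa'$.

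Suppose that a white plane crosses the geodesic from $a$ to $\infty$ transversely. Its circle $C'$ is centered on $L$ and has $a$ strictly inside. It cannot be orthogonal to $L'$, so $a'$ lies strictly outside it. Thus $C'$ crosses $C$, necessarily at right angles. But a circle orthogonal to $C$ and centered on the tangent line $L$ passes through $a$. This is a contradiction.

Each side of the triangle therefore lies in a single black face. The black faces in $DZ$ are triangles, so each side is an edge of the decomposition. The triangle is orthogonal to the black planes along these edges and lies in one region, so it is a white face. The only white surface in $DZ$ is the punctured surface $\partial Z$. Hence the torus is a branched cover of $\partial Z$, which is impossible. This proves the claim.

Consequently $Z$ contains no essential annulus. Now isotope $\partial Z$ to meet the JSJ tori of $\Sigma(K)$ minimally. If it meets one of them, that torus meets $Z$ in essential annuli. If not, then $\partial Z$ is a closed incompressible surface of genus at least two in a Seifert fibered piece. It is then horizontal, so $Z$ is an $I$-bundle and again contains an essential annulus. Both cases are contradictory.
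\end{proof}

The double branched cover of an arborescent knot is a graph manifold \cite{BS}. The first half of Theorem \ref{main} follows.

\subsection{Thin Position}

We use the following result of Gabai \cite[Lemma 4.4]{Gabai}; see also \cite[Section 1]{GL}. Suppose that $K$ is in thin position and that $F$ is a properly embedded surface in its exterior with non-meridional boundary. After an isotopy of $F$, there is a level sphere $S$, lying between a minimum of $K$ and the next maximum above it, with these properties: $S$ is transverse to $F$, its meridians meet $\partial F$ minimally, and no arc of $S\cap F$ is boundary-parallel in $F$. Gabai's argument does not require $F$ to be connected or orientable.

\begin{lemma}\label{quad}
In a $4$-gon of a reduced map, the shifts either all vanish or alternate in sign. At each corner, no white line passes strictly between the two feet.
\end{lemma}

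\begin{proof}
The four ideal vertices are distinct. Indeed, a region has only two boundary planes at a vertex, so if opposite vertices coincided then two distinct planes would share two points.

The tangency points of a cycle of four externally tangent circles lie on a circle, which spans a plane. This plane meets each of the four black planes along the geodesic joining two consecutive vertices. The oriented angle between the two planes has opposite signs when viewed from the two ends of that geodesic. At each vertex, this angle determines the sign of the shift, with a right angle giving shift zero. This proves the first statement.

Place one vertex at $\infty$. The two remaining black circles are tangent to each other, and their centers lie directly above the lower foot and directly below the upper foot. A white line strictly between the feet must meet one of these circles. It cannot cross either, since it would then pass through the center and hence through a foot. So it is tangent to both at their common point. That point is an ideal vertex, where black and white planes are orthogonal, a contradiction.
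\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
Suppose that $K$ is right-angled and has bridge number at most three. Then $K$ has width at most $18$, so in thin position every level sphere meets it at most six times. Apply Gabai's result with $F=B$. Since $B$ is totally geodesic, an inessential arc would be boundary-parallel in $B$. We therefore obtain a reduced sphere $S$ in $N=S^3$ with $n\leq6$ and $r=p\geq3$.

Lemma \ref{euler} gives $2\leq n(1-p/6)$, so $n\geq4$. The maximum just above $S$ then gives a compression of $S\setminus K$, so equality cannot hold. It follows that $n=6$ and $p=3$. Since $\Gamma$ is generated by three meridians, Lemma \ref{bend} shows that $q\geq1$.

The graph on $S$ is trivalent, with six vertices and no $1$-gons or $2$-gons. If it were disconnected, some component with two vertices would bound a $1$-gon or $2$-gon. So it is connected, and it has no loops. A double edge would cut $S$ into two disks, each containing the third edge at one of its endpoints. Each disk would then contain an odd number of the other four vertices, so one would contain a single vertex, carrying a loop. Thus the graph is simple, and being planar it is the triangular prism. Every vertex meets one $3$-gon and two $4$-gons.

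Since $q\geq1$, we may assume, after passing to the mirror image, that the shifts around each vertex have positive sum. Each of the six vertices has a corner of positive shift. By Lemmas \ref{euler} and \ref{quad}, there are at most six such corners. Hence each $4$-gon has two opposite positive corners and two negative corners, and each vertex has one corner of each kind.

At each vertex, number the white lines by consecutive integers from left to right. Give a foot the number of its white line, or the intermediate half-integer if it lies between two lines. For a corner, let $d$ be the number of its upper foot minus the number of its lower foot. The values of $d$ around a vertex add up to $q\geq1$.

Corners of $3$-gons have $d=0$, and negative corners have $d\leq0$. By Lemma \ref{quad}, positive corners have $d\leq1$, with equality only if both feet lie on white lines. So every positive corner has $d=1$ and every negative corner has $d=0$.

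Now consider a $4$-gon. At each of its two positive corners, both sides straighten to geodesics lying in white planes. This accounts for all four sides. At a negative corner, both feet therefore lie on white lines. These lines are different because the shift is nonzero, so $d\leq-1$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} C. Adams, H. Bennett, C. Davis, M. Jennings, J. Novak, N. Perry, and E. Schoenfeld. Totally geodesic Seifert surfaces in hyperbolic knot and link complements II. arXiv:math/0411358.

\bibitem{Agol} I. Agol. Bounds on exceptional Dehn filling. \textit{Geom. Topol.} 4 (2000), 431--449.

\bibitem{AFW} M. Aschenbrenner, S. Friedl, and H. Wilton. \textit{3-Manifold Groups}. European Mathematical Society, 2015.

\bibitem{BS} F. Bonahon and L. Siebenmann. \textit{New Geometric Splittings of Classical Knots and the Classification and Symmetries of Arborescent Knots}. Monograph, 2010.

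\bibitem{CKP} A. Champanerkar, I. Kofman, and J. S. Purcell. Right-angled polyhedra and alternating links. \textit{Algebr. Geom. Topol.} 22 (2022), 739--784.

\bibitem{Coxeter} H. S. M. Coxeter. Frieze patterns. \textit{Acta Arith.} 18 (1971), 297--310.

\bibitem{EV} A. Egorov and A. Vesnin. Ideal right-angled polyhedra in Lobachevsky space. \textit{Chebyshevskii Sb.} 21 (2020), 65--83.

\bibitem{Gabai} D. Gabai. Foliations and the topology of 3-manifolds III. \textit{J. Differential Geom.} 26 (1987), 479--536.

\bibitem{Gan} H.-C. Gan. Alternating links with totally geodesic checkerboard surfaces. \textit{Algebr. Geom. Topol.} 21 (2021). arXiv:2005.07904.

\bibitem{GL} C. McA. Gordon and J. Luecke. Knots are determined by their complements. \textit{J. Amer. Math. Soc.} 2 (1989), 371--415.

\bibitem{Hoffman} N. R. Hoffman. Cusp types of quotients of hyperbolic knot complements. arXiv:2001.05066.

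\bibitem{JM} D. Johnson and J. J. Millson. Deformation spaces associated to compact hyperbolic manifolds. In \textit{Discrete Groups in Geometry and Analysis}, Birkh\"auser, 1987, 48--106.

\bibitem{KK} R. Kaplan-Kelly. Right-angled links in thickened surfaces. arXiv:2203.08963.

\bibitem{Lackenby} M. Lackenby. Word hyperbolic Dehn surgery. \textit{Invent. Math.} 140 (2000), 243--282.

\bibitem{LP} K. Le and R. Palmer. Totally geodesic surfaces in twist knot complements. arXiv:2009.04637.

\bibitem{Reid} A. W. Reid. Arithmeticity of knot complements. \textit{J. London Math. Soc.} 43 (1991), 171--184.

\bibitem{Rivin} I. Rivin. Euclidean structures on simplicial surfaces and hyperbolic volume. \textit{Ann. of Math.} 139 (1994), 553--580.

\end{thebibliography}
\end{document}
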